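\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{A Square Root Bound for Ternary Egyptian Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Diophantine equation $\frac an=\frac1x+\frac1y+\frac1z$ has $O(n^{\varepsilon}(n/a)^{1/2})$ solutions in positive integers. In particular the Erd\H os--Straus equation has $O(n^{1/2+\varepsilon})$ solutions, where the best exponent previously known was $3/5$, even for prime $n$. For reduced fractions with $a\ge n^{2/3}$ we obtain the conjectured bound $O(n^\varepsilon)$. New bounds follow for sums of any larger number of unit fractions, and for the number of representations of $1$. Finally we prove that, for fixed $a$ and almost all $n$, the ternary equation has at least $(\log n)^{3+\log 7-\varepsilon}$ solutions.
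\end{abstract}

\maketitle

\section{Introduction} \label{s1}
\noindent Let $R_k(n;a)$ denote the number of solutions in positive integers of
\begin{equation}\label{e1}
\frac an=\frac1{x_1}+\dots+\frac1{x_k}.
\end{equation}
Huang and Vaughan \cite{HV1,HV2} showed that $R_2(n;a)$ behaves like the divisor function $d(n^2)$, both in mean and in distribution. Much less is known when $k=3$, a case which includes the Erd\H os--Straus equation ($a=4$). One expects $R_3(n;a)$ to be of divisor type as well, and Heath-Brown has suggested that it is $O(n^\varepsilon)$ (see \S3 of \cite{EP1}). Our main result is a step towards this. Throughout, $\varepsilon$ is an arbitrarily small positive number, not necessarily the same at each occurrence, and implicit constants may depend on it.

\begin{thm}\label{t1}
Uniformly for coprime positive integers $a$ and $n$ we have
\begin{equation}\label{e2}
R_3(n;a)\ll n^{\varepsilon}\left(\frac na\right)^{1/2}
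\end{equation}
and
\begin{equation}\label{e3}
R_3(n;a)\ll n^{\varepsilon}\left(1+\frac{n^{2/3}}a\right).
\end{equation}
\end{thm}

On reducing the fraction we see that \eqref{e2} holds without the coprimality condition. Thus the Erd\H os--Straus equation has $O(n^{1/2+\varepsilon})$ solutions for every $n$. The bound \eqref{e3} is the better one when $a>n^{1/3}$, and it confirms Heath-Brown's suggestion when $a\ge n^{2/3}$.

Browning and Elsholtz \cite{BE} proved \eqref{e2} with $2/3$ in place of $1/2$. Elsholtz and Tao (Proposition 1.7 of \cite{ET}) obtained $R_3(p;4)\ll p^{3/5+\varepsilon}$ for primes $p$, and Elsholtz and Planitzer \cite{EP1} extended this to $R_3(n;a)\ll n^\varepsilon(n^3/a^2)^{1/5}$. These arguments fix enough parameters for the divisor bound to determine the others, and it is remarked in \cite{EP2} that $3/5$ may be the limit of that method. We add a geometric step. To each solution we attach a point in the plane, and we show that an arbitrary straight line carries only $O(n^\varepsilon)$ solutions. Once a single parameter is fixed the points lie in a translate of a very sparse lattice, so that few lines are needed to cover them.

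Theorem \ref{t1} leads to new bounds for all longer sums.

\begin{thm}\label{t2}
Uniformly for coprime positive integers $a$ and $n$ we have
$$R_4(n;a)\ll n^\varepsilon\left(\frac{n^{4/3}}{a^{5/3}}+\frac{n}{a^{1/2}}\right)$$
and, for each $k\ge5$,
$$R_k(n;a)\ll_k n^\varepsilon\left(\frac{n^2}a\right)^{\frac43\cdot2^{k-5}}.$$
\end{thm}

The best earlier estimates are collected in \cite{EP2}. For $k=4$ they take different shapes in five ranges of $a$, beginning with $n^{3/2+\varepsilon}$ for fixed $a$, and Theorem \ref{t2} is sharper in every range. For $k\ge5$ they have $8/5$ in place of $4/3$.

Erd\H os and Graham \cite{EG} asked for the number of ways of writing $1$ as a sum of $k$ unit fractions. Let $\sigma_1=1$, $\sigma_{i+1}=\sigma_i(\sigma_i+1)$ and
$$c_0=\lim_{i\to\infty}\sigma_i^{2^{-i}}=1.264\ldots.$$

\begin{thm}\label{t3}
As $k\to\infty$ we have $R_k(1;1)\le c_0^{(1/6+o(1))2^k}$.
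\end{thm}

The estimates of \cite{EP2} give $1/5$ here in place of $1/6$. It has recently been shown that the growth really is doubly exponential (see \cite{OA} and \cite{BD}).

Lastly we turn to the typical size of $R_3(n;a)$. It is proved in \cite{HV2} that $\log R_2(n;a)$ has normal order $(\log3)\log\log n$, with Gaussian fluctuations. We establish the lower half of what we believe to be the ternary analogue. As usual $\omega(n)$ is the number of distinct prime factors of $n$.

\begin{thm}\label{t4}
Let $a$ be a fixed positive integer. Then for all $n$ outside a set of density zero
$$R_3(n;a)\ge \frac{7^{\omega(n)}(\log n)^3}{(\log\log n)^{15}}.$$
In particular $R_3(n;a)\ge(\log n)^{3+\log7-\varepsilon}$ for almost all $n$.
\end{thm}

The exponent $3+\log 7=4.94\ldots$ may be compared with Theorem 3 of \cite{EP1}, which improves on \cite{ET} and gives $\log3=1.09\ldots$ for general $a$ and $\log 6=1.79\ldots$ for $a=4$.

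\section{Proof of Theorem \ref{t1}} \label{s2}
\noindent We may suppose that $a\le3n$, since otherwise there are no solutions, and it suffices to count those with $x_1\le x_2\le x_3$. The following parametrisation and the identities \eqref{e7} and \eqref{e8} below are essentially those of \S5 of \cite{EP1}. We include the short proofs.

\begin{lem}\label{l5}
Suppose that \eqref{e1} holds with $k=3$. Then there are divisors $n_1,n_2,n_3$ of $n$ and positive integers $r,s,t,w$, with $r,s,t$ coprime in pairs, such that
$$\frac n{x_1}=\frac{n_1}{stw},\qquad \frac n{x_2}=\frac{n_2}{rtw},\qquad \frac n{x_3}=\frac{n_3}{rsw},$$
the fraction on the right of each equation being in lowest terms.
\end{lem}

\begin{proof}
Write $n/x_i=n_i/q_i$ in lowest terms. These fractions add up to the integer $a$. Hence, for every prime $p$, the largest of the exponents of $p$ in $q_1,q_2,q_3$ occurs at least twice. On comparing exponents we find that $w=(q_1,q_2,q_3)$, $r=(q_2,q_3)/w$, $s=(q_1,q_3)/w$ and $t=(q_1,q_2)/w$ have the required properties.
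\end{proof}

There are $O(n^\varepsilon)$ choices for $n_1,n_2,n_3$, and we fix one of them. For the rest of this section a \emph{solution} is a quadruple $(r,s,t,w)$ which arises in Lemma \ref{l5} from some $x_1\le x_2\le x_3$ with these values of the $n_i$. Every solution satisfies
\begin{equation}\label{e4}
arstw=n_1r+n_2s+n_3t.
\end{equation}
Since $a/3\le n/x_1<a$ and $x_2\le x_3$, we also have
\begin{equation}\label{e5}
n_1<astw\le3n_1,\qquad n_3t\le n_2s.
\end{equation}
Put $g=(n_1,n_2)$ and
\begin{equation}\label{e6}
u=astw-n_1,\qquad v=\frac{arsw-n_3}{g}.
\end{equation}
By \eqref{e4},
\begin{equation}\label{e7}
ru=n_2s+n_3t,\qquad t(arsw-n_3)=n_1r+n_2s.
\end{equation}
As $(t,n_1)=1$ we have $(t,g)=1$, and so $u$ and $v$ are both positive integers. On multiplying out and using \eqref{e4} again we obtain
\begin{equation}\label{e8}
guv=an_2s^2w+n_1n_3,\qquad u(artw-n_2)=an_3t^2w+n_1n_2.
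\end{equation}
By \eqref{e5} we have $n_1n_3\le an_2s^2w$. Moreover $n_1n_2/g$ is the least common multiple of $n_1$ and $n_2$, and so divides $n$. Therefore
\begin{equation}\label{e9}
uv\le\frac{2an_2s^2w}{g}\le\frac{6n_1n_2}{g}\cdot\frac st\le\frac{6ns}{t}.
\end{equation}
It follows from \eqref{e5}, \eqref{e7} and \eqref{e9} that $r,s,t,w,u,v$ are all $O(n^2)$. Thus every integer to which we apply the divisor bound below is at most a fixed power of $2n$ in absolute value.

\begin{lem}\label{l6}
There are $O(n^\varepsilon)$ solutions with given values of $s$ and $w$, and $O(n^\varepsilon)$ solutions with given values of $t$ and $w$.
\end{lem}

\begin{proof}
In either case \eqref{e8} shows that $u$ divides a known positive integer. Once $u$ is chosen, \eqref{e6} determines the remaining one of $s$ and $t$, and then \eqref{e7} determines $r$.
\end{proof}

We now regard $(u,v)$ as a point in the plane.

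\begin{lem}\label{l7}
Uniformly for all straight lines $\ell$ in $\mathbb R^2$, there are $O(n^\varepsilon)$ solutions with $(u,v)\in\ell$.
\end{lem}

\begin{proof}
If the solutions in question all give the same point $(u,v)$, we replace $\ell$ by the vertical line through that point. Otherwise $\ell$ passes through two integer points with coordinates $O(n^2)$. In both cases $\ell$ has an equation
$$\alpha u+\beta v=\gamma$$
in which $\alpha,\beta,\gamma$ are integers of size $O(n^4)$ and $\alpha,\beta$ are not both zero. We multiply by $g$ and substitute from \eqref{e6}. This gives
$$asw(g\alpha t+\beta r)=\Delta,\qquad\text{where}\quad\Delta=g\gamma+g\alpha n_1+\beta n_3.$$
If $\Delta\ne0$, then $s$ and $w$ divide $\Delta$. There are $O(n^\varepsilon)$ choices for them, and Lemma \ref{l6} applies. If $\Delta=0$, then $g\alpha t+\beta r=0$, and this determines the coprime positive integers $r$ and $t$. By \eqref{e4} we have $s(artw-n_2)=n_1r+n_3t$. Hence there are $O(n^\varepsilon)$ choices for $s$, and each of them determines $w$.
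\end{proof}

When $s$ is fixed, \eqref{e6} confines each of $u$ and $v$ to one residue class modulo $as$. The next lemma saves a further factor $s$. The underlying reason is that \eqref{e8} prescribes $uv$ modulo $s^2$, and this becomes a linear condition once $u$ and $v$ are known modulo $s$. A linearisation of the same kind underlies Lenstra's work \cite{Le} on divisors in residue classes.

\begin{lem}\label{l8}
The points $(u,v)$ which come from solutions with a given value of $s$ lie in a translate of a lattice of determinant $a^2s^3$.
\end{lem}

\begin{proof}
Let $(r,s,t,w)$ and $(r',s,t',w')$ be solutions, with points $(u,v)$ and $(u',v')$. By \eqref{e6},
$$u-u'=as(tw-t'w'),\qquad g(v-v')=as(rw-r'w').$$
Since $(a,n)=(s,n_1)=1$ we have $(g,as)=1$. Hence $g$ divides $rw-r'w'$, and
$$(u-u',v-v')=(asi,asj),\qquad\text{where}\quad i=tw-t'w',\quad j=\frac{rw-r'w'}g$$
are integers. By \eqref{e4}, both $n_1rw+n_3tw$ and $n_1r'w'+n_3t'w'$ are multiples of $s$. Therefore
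$$n_3i+gn_1j\equiv0\pmod s.$$
As $(n_3,s)=1$, this congruence defines a sublattice of $\mathbb Z^2$ of index $s$. Its dilate by $as$ has determinant $a^2s^3$.
\end{proof}

We also need a standard fact from the geometry of numbers.

\begin{lem}\label{l9}
Let $\Lambda\subset\mathbb R^2$ be a lattice of determinant $D$, and let $U,V>0$. Then the points of any translate of $\Lambda$ in $[0,U]\times[0,V]$ can be covered by $O(1+\sqrt{UV/D})$ straight lines.
\end{lem}

\begin{proof}
Rescale the axes so that the rectangle becomes the unit square and the determinant becomes $\delta=D/(UV)$. By Minkowski's theorem a shortest non-zero lattice vector has length $\eta\le2\sqrt\delta$. The translate lies on a family of lines parallel to this vector, with spacing $\delta/\eta\ge\frac12\sqrt\delta$. At most $1+\sqrt{8/\delta}$ of these meet the unit square.
\end{proof}

We can now prove \eqref{e2}. Fix $s$. By \eqref{e9} we have $uv\le6ns$, and so $(u,v)$ lies in one of the $O(\log2n)$ rectangles
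$$[0,2^{i+1}]\times[0,6ns2^{-i}]\qquad(1\le2^i\le6ns).$$
Each of these has area $12ns$. By Lemmas \ref{l8} and \ref{l9}, the points in any one of them are covered by
$$\ll1+\left(\frac{ns}{a^2s^3}\right)^{1/2}=1+\frac{n^{1/2}}{as}$$
lines. Hence, by Lemma \ref{l7}, the number of solutions with the given value of $s$ is
\begin{equation}\label{e10}
\ll n^\varepsilon\left(1+\frac{n^{1/2}}{as}\right).
\end{equation}
Let $H=(3n/a)^{1/2}$. By \eqref{e5} we have $stw\le H^2$, so that either $s\le H$ or $tw\le H$. On summing \eqref{e10} we see that the solutions with $s\le H$ number
$$\ll n^\varepsilon\left(H+\frac{n^{1/2}\log2H}a\right)\ll n^{2\varepsilon}H.$$
There are $O(H\log2H)$ pairs $t,w$ with $tw\le H$, and so by Lemma \ref{l6} the same bound holds for the remaining solutions. This establishes \eqref{e2}.

For \eqref{e3}, put $K=3n^{2/3}/a$. By \eqref{e9} and \eqref{e5},
$$tw\cdot\frac ua\cdot\frac va\le\frac{6nsw}{a^2}\le\frac{18n^2}{a^3}\le K^3.$$
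Thus $tw\le K$, or $u\le aK$, or $v\le aK$. By Lemma \ref{l6} the first case accounts for $O(n^\varepsilon K)$ solutions. By \eqref{e6} we have $u\equiv-n_1$ and $gv\equiv-n_3\pmod a$, where $(g,a)=1$. Hence at most $1+K$ values of $u$ occur in the second case, and at most $1+K$ values of $v$ in the third. By Lemma \ref{l7} each such value gives $O(n^\varepsilon)$ solutions. Theorem \ref{t1} follows.

\section{Proof of Theorem \ref{t2}} \label{s3}
\noindent We remove one denominator at a time, as in \cite{BE}, taking care to keep the fractions in lowest terms. In this section implicit constants may depend on $k$.

Let $k\ge4$. We may suppose that $a\le kn$. If $x$ is the least denominator in \eqref{e1}, then $n/a<x\le kn/a$. Write
$$\frac an-\frac1x=\frac bm,\qquad\text{where}\quad e=(ax-n,nx),\quad b=\frac{ax-n}e,\quad m=\frac{nx}e.$$
Then $(b,m)=1$, $1\le b\le kn$ and $m\le M$, where $M=kn^2/a\ge1$. The identity $n^2=a\cdot nx-n(ax-n)$ shows that $e\mid n^2$, and in particular that $(e,a)=1$. Also $eb\equiv-n\pmod a$, and $e$ and $b$ determine $x$. Hence
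\begin{equation}\label{e11}
R_k(n;a)\le k\sum_{e\mid n^2}\ \sum_{\substack{b\le kn\\ eb\equiv-n\bmod a}}\ \max_{\substack{m\le M\\(m,b)=1}}R_{k-1}(m;b).
\end{equation}
There are $O(n^\varepsilon)$ values of $e$. For each of them $b$ runs through a single residue class modulo $a$, and we list its values as $b_0<b_1<\cdots$. Thus $b_j>ja$ and $j\le kn/a$.

When $k=4$ we apply \eqref{e2} to $b_0$ and \eqref{e3} to the other $b_j$. This gives
$$R_4(n;a)\ll n^\varepsilon\Bigg(M^{1/2}+\sum_{1\le j\le4n/a}\bigg(1+\frac{M^{2/3}}{ja}\bigg)\Bigg)\ll n^{2\varepsilon}\left(\frac n{a^{1/2}}+\frac{n^{4/3}}{a^{5/3}}\right),$$
as required. When $k=5$ we insert this bound in \eqref{e11} and obtain
$$R_5(n;a)\ll n^\varepsilon\Bigg(M^{4/3}\sum_{b\ge1}b^{-5/3}+M+\sum_{1\le j\le5n/a}\frac M{(ja)^{1/2}}\Bigg)\ll n^\varepsilon\left(M^{4/3}+\frac{Mn^{1/2}}a\right).$$
Since $n^{1/2}/a\le M^{1/3}$, this is $O(n^\varepsilon M^{4/3})$.

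Finally let $k\ge6$, and suppose that the theorem holds for $k-1$. Put $\theta=\frac43\cdot2^{k-6}$, so that $\theta>1$. Then \eqref{e11} yields
$$R_k(n;a)\ll n^\varepsilon\sum_{b\ge1}\left(\frac{M^2}b\right)^\theta\ll n^\varepsilon M^{2\theta},$$
and the theorem follows by induction.

\section{Proof of Theorem \ref{t3}} \label{s4}
\noindent The deduction follows that of Theorem 4 of \cite{BE}. A theorem of Curtiss \cite{Cu} states that a sum of $i-1$ unit fractions which is less than $1$ is at most $1-1/\sigma_i$. Also $\sigma_{i+1}>\sigma_i^2$, so that $\sigma_i^{2^{-i}}$ increases to $c_0$. Hence if $1=1/x_1+\dots+1/x_k$ with $x_1\le\dots\le x_k$, then
$$x_i\le k\sigma_i\le kc_0^{2^i}\qquad(1\le i\le k).$$

Fix $l\ge5$, let $k>l$, and put $X=k^kc_0^{2^{k-l+1}}$. There are at most $X$ choices for $x_1,\dots,x_{k-l}$, and each of them has $x_1\cdots x_{k-l}\le X$. The last $l$ unit fractions then add up to a known fraction whose denominator is at most $X$. By Theorem \ref{t2} with $\varepsilon=1$ they can be chosen in $O_l(X^{1+2^{l-2}/3})$ ways. Thus
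$$R_k(1;1)\ll_l k!\,X^{2+2^{l-2}/3},$$
and so
$$\frac{\log R_k(1;1)}{\log c_0}\le\left(\frac16+2^{2-l}\right)2^k+O_l(k\log k).$$
Since $l$ may be taken arbitrarily large, this proves the theorem.

\section{Proof of Theorem \ref{t4}} \label{s5}
\noindent We distribute the small prime factors of $n$ among the coefficients of \eqref{e4}, and show by a second moment argument that most of the resulting equations have many solutions. When $r,t,w$ are given, the solubility of \eqref{e4} in $s$ is a congruence condition. Congruences of this kind, with $n_2=n_3=1$, underlie the work on the exceptional set in \cite{Va} and \cite{Tr}, and the lower bounds for mean values in \cite{ET}.

We require the fundamental lemma of the sieve in the following form (see Theorem 2.5 of \cite{HR}).

\begin{lem}\label{l10}
Let $y\ge2$, and for each prime $p\le y$ remove $\rho(p)\le\min(2,p-1)$ residue classes modulo $p$. Then the number of integers which remain in an interval of length $Z$ is
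$$(1+o(1))Z\prod_{p\le y}\left(1-\frac{\rho(p)}p\right)$$
as $\log Z/\log y\to\infty$, uniformly in the interval and in the classes removed.
\end{lem}

In this section implicit constants may depend on $a$. Let $N$ be large, and put
$$L=\log\log N,\qquad y=N^{1/L^2},\qquad T=N^{1/100}.$$
Write each $n\le N$ as $n=mP$, where the prime factors of $m$ are at most $y$ and those of $P$ exceed $y$. By Mertens' estimates,
$$\sum_{n\le N}\log m\ll N\log y,\qquad\sum_{n\le N}2^{\omega(P)}\le N\prod_{y<p\le N}\left(1+\frac1p\right)\ll NL^2.$$
Hence all but $o(N)$ of the integers $n\le N$ satisfy
\begin{equation}\label{e12}
m\le T,\qquad 2^{\omega(P)}\le L^3.
\end{equation}

Fix such an $m$. All the estimates which follow are uniform in $m$. Let $\mathcal P$ be the set of $P\le N/m$ with no prime factor $p\le y$, and let $\mathbb P$ and $\mathbb E$ refer to the uniform distribution on $\mathcal P$. Suppose that $Q\le N^{1/2}$ has no prime factor $p\le\log N$ and that $(c,Q)=1$. We apply Lemma \ref{l10} to $P$, and also to $j$ where $P=c+Qj$. This shows that
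\begin{equation}\label{e13}
\mathbb P(P\equiv c\bmod Q)=\frac{1+o(1)}Q\prod_{\substack{p\mid Q\\p\le y}}\left(1-\frac1p\right)^{-1}=\frac{1+o(1)}Q,
\end{equation}
the last step because $Q$ has at most $(\log N)/L$ prime factors.

Let $m_0$ be the product of the primes which divide $m$ but not $2a$. By a \emph{splitting} we mean an ordered factorisation
$$m_0=e_0e_1e_2e_3g_1g_2g_3.$$
There are $7^{\omega(m_0)}$ splittings, and in each of them the factors are coprime in pairs. Given a splitting, put
$$A=e_1g_3,\qquad B=e_3g_1,\qquad n_1=Ag_2,\qquad n_2=e_2g_1g_3,\qquad n_3=Bg_2.$$
Let $\mathcal T$ be the set of triples $(r,t,w)$ with
$$T<r,t\le T^2,\qquad T^5<w\le T^6,\qquad(r,t)=(rtw,m_0)=1$$
for which
$$q=\frac{artw-n_2}{g_2}$$
is an integer which is coprime to $m_0$ and has no prime factor $p\le\log N$. For such a triple we have
\begin{equation}\label{e14}
\tfrac12rtT^4\le q\le aT^{10},\qquad(q,ABrt)=1.
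\end{equation}
Also, for given $r$ and $t$, distinct values of $w$ give distinct values of $q$, and these all lie in one residue class modulo $rt$.

For $P\in\mathcal P$ let $X(P)$ be the number of triples in $\mathcal T$ such that
\begin{equation}\label{e15}
APr+Bt\equiv0\pmod q.
\end{equation}
Both $\mathcal T$ and $X(P)$ depend on the splitting.

\begin{lem}\label{l11}
For $P\in\mathcal P$, the sum of $X(P)$ over all splittings is at most $R_3(mP;a)$.
\end{lem}

\begin{proof}
Let $n=mP$. Given a splitting and a triple satisfying \eqref{e15}, put $s=(APr+Bt)/q$. Then $arstw=n_1Pr+n_2s+n_3t$, and so the positive integers
$$x_1=\frac m{n_1}stw,\qquad x_2=\frac n{n_2}rtw,\qquad x_3=\frac n{n_3}rsw$$
satisfy \eqref{e1}. We show that they determine the splitting and the triple. The fractions on the right of
$$\frac n{x_2}=\frac{n_2}{rtw},\qquad\frac{x_3}{Px_1}=\frac{Ar}{Bt}$$
are in lowest terms, so that $n_2$, $rtw$, $Ar$ and $Bt$ are determined. Now $A=(Ar,m_0)$ and $B=(Bt,m_0)$, and thus we recover $r$, $t$ and $w$. Lastly $g_1=(B,n_2)$, $g_2=(artw-n_2,m_0)$ and $g_3=(A,n_2)$, and these give the $e_i$.
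\end{proof}

By \eqref{e14}, the congruence \eqref{e15} places $P$ in a reduced residue class modulo $q$. Hence \eqref{e13} gives
\begin{equation}\label{e16}
\mathbb EX=(1+o(1))\lambda,\qquad\text{where}\quad\lambda=\sum_{(r,t,w)\in\mathcal T}\frac1q.
\end{equation}

\begin{lem}\label{l12}
Uniformly in the splitting, $\lambda\gg(\log N)^3L^{-5}$.
\end{lem}

\begin{proof}
Fix coprime $r,t\in(T,T^2]$ with $(rt,m_0)=1$. Since $(art,g_2)=1$, the number $q$ is an integer precisely when $w$ lies in a certain class modulo $g_2$, and we may write
$$w=w_0+g_2j,\qquad q=q_0+artj.$$
Suppose that $p\mid m_0$, so that $p\nmid2art$. The condition $p\nmid q$ removes one class of $j$ modulo $p$. The condition $p\nmid w$ removes one class if $p\nmid g_2$, and it is automatic if $p\mid g_2$, since then $p\nmid n_2$. Suppose next that $p\le\log N$ and $p\nmid m_0$. The condition $p\nmid q$ removes one class if $p\nmid art$, and it is automatic otherwise.

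All of these primes are at most $y$. Let $T^5\le W\le\frac12T^6$. When $W<w\le2W$, the variable $j$ ranges over an interval of length $W/g_2\ge T^4$. By Lemma \ref{l10}, the number of such $w$ with $(r,t,w)\in\mathcal T$ is
$$\gg\frac W{g_2}\prod_{p\mid m_0}\left(1-\frac2p\right)\prod_{p\le\log N}\left(1-\frac1p\right)\gg\frac W{g_2L^3}.$$
Here we used the bound $\phi(K)/K\gg1/L$, valid for $K\le N$. Each of these $w$ has $1/q\ge g_2/(2artW)$. On summing over dyadic values of $W$ we see that the pair $r,t$ contributes $\gg(\log N)/(rtL^3)$ to $\lambda$. For $K\le N$, M\"obius inversion gives
$$\sum_{\substack{T<j\le T^2\\(j,K)=1}}\frac1j=\frac{\phi(K)}K\log T+O\left(\frac{d(K)}T\right)\gg\frac{\log N}L.$$
We use this with $K=rm_0$ to sum over $t$, and then with $K=m_0$ to sum over $r$.
\end{proof}

\begin{lem}\label{l13}
Uniformly in the splitting, $\mathbb EX^2\le(1+o(1))\lambda^2$.
\end{lem}

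\begin{proof}
Take triples $(r,t,w)$ and $(r',t',w')$ in $\mathcal T$, with moduli $q$ and $q'$, and put $h=(q,q')$. The two congruences \eqref{e15} can hold together only if
\begin{equation}\label{e17}
rt'\equiv r't\pmod h.
\end{equation}
When they are compatible they place $P$ in a reduced class modulo $qq'/h\le N^{1/2}$. Thus by \eqref{e13}
$$\mathbb EX^2\le(1+o(1))\sum\frac h{qq'},$$
where the sum is over the pairs of triples which satisfy \eqref{e17}. The terms with $h=1$ contribute at most $\lambda^2$. Let $S_1$ be the contribution of the terms with $h>1$ and $rt'\ne r't$, and $S_2$ that of the terms with $rt'=r't$.

In $S_1$ we have $\log N<h\le T^4$ and $(h,rtr't')=1$. For given $h,r,t$, the values of $q$ lie in one class modulo $hrt$, and by \eqref{e14} they are at least $\frac12hrt$. The sum of their reciprocals is therefore $O((\log N)/(hrt))$, and similarly for $q'$. For given $h,r,t,r'$, the congruence \eqref{e17} determines $t'$ modulo $h$. Hence
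$$S_1\ll(\log N)^2\sum_{\log N<h\le T^4}\frac1h\sum_{r,t,r'\le T^2}\frac1{rtr'}\left(\frac1T+\frac{\log N}h\right)\ll(\log N)^5.$$

In $S_2$ we have $r=r'$ and $t=t'$ by coprimality. The terms with $w=w'$ contribute $\lambda$. In the others we may suppose by symmetry that $q'>q$, and then $q'-q$ is a positive multiple of $hrt$. For a given first triple and a given divisor $h$ of $q$, the sum of $h/q'$ is therefore $O((\log N)/(rt))$. Since $rt>T^2$, the divisor bound gives
$$S_2\ll\lambda+\frac{\log N}{T^2}\sum_{(r,t,w)\in\mathcal T}\frac{d(q)}q\ll\lambda.$$
By Lemma \ref{l12}, both $S_1$ and $S_2$ are $o(\lambda^2)$.
\end{proof}

By \eqref{e16}, Lemma \ref{l13} and Chebyshev's inequality we have $\mathbb P(X<\lambda/2)=o(1)$, uniformly in the splitting. We average this over the splittings and apply Markov's inequality. It follows that, for all but $o(\operatorname{card}\mathcal P)$ elements $P$ of $\mathcal P$, at least half of the splittings have $X(P)\ge\lambda/2$. For these $P$, Lemmas \ref{l11} and \ref{l12} give
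$$R_3(mP;a)\gg7^{\omega(m_0)}(\log N)^3L^{-5}.$$
The sets $m\mathcal P$ belonging to different $m$ are disjoint subsets of $[1,N]$, and so the total number of exceptions is $o(N)$. Moreover $\omega(n)\le\omega(m_0)+\omega(2a)+\omega(P)$, and \eqref{e12} implies that $7^{\omega(P)}\le L^9$. Hence
$$R_3(n;a)\gg7^{\omega(n)}(\log N)^3L^{-14}$$
for all but $o(N)$ integers $n\le N$. This proves the first assertion of Theorem \ref{t4}. The second follows because $\omega(n)$ has normal order $\log\log n$.

\bigskip
We close with two remarks on what is left open. First, we expect that $(3+\log7)\log\log n$ is the true normal order of $\log R_3(n;a)$. The heuristic reason is that when $(a,n)=1$ no prime divides all of $n_1,n_2,n_3$, which leaves seven possibilities for each prime factor of a squarefree $n$, and each equation \eqref{e4} should typically have about $(\log n)^3$ solutions. We have not proved any upper bound of this strength.

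Secondly, the conjecture $R_3(n;a)\ll n^\varepsilon$ remains open for fixed $a$, and the exponent $1/2$ is tied to an older problem. If $x_1\le x_2\le x_3$ represent $a/n$, then $ax_1,ax_2,ax_3$ represent $1/n$, and $a$ is a divisor of $ax_1\le3n$. Hence Theorem \ref{t1} gives
$$\sum_{a=1}^\infty R_3(n;a)\ll n^\varepsilon R_3(n;1)\ll n^{1/2+2\varepsilon}.$$
A bound of this size was known for the number of non-zero terms in the sum (see \cite{CDFHP} and \cite{BGLPT}), and as far as we know its exponent has not been lowered. Any reduction of the exponent in \eqref{e2} would lower that exponent as well.

\end{document}
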